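\documentclass[a4paper,11pt]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\Set}{Set}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Mal}{Mal}
\DeclareMathOperator{\Sub}{Sub}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\A}{\mathcal{A}}

\title{A short proof of the embedding theorem\\ for regular Mal'tsev categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

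\maketitle

\begin{abstract}
We give a short proof of Jacqmin's embedding theorem for regular Mal'tsev categories by proving a stronger statement: every small regular Mal'tsev category $\CC$ embeds faithfully in a power of the variety of sets with a Mal'tsev operation. The embedding preserves and reflects finite limits, isomorphisms and regular epimorphisms, and the power is indexed by the subobjects of the terminal object of $\CC$. The proof uses Barr's embedding theorem for regular categories, reduced powers and Zorn's lemma.
\end{abstract}

{\small\textit{2020 Mathematics Subject Classification.} 18B15, 18E13, 18E08, 08B05, 03C20.}

\section{Introduction}

An embedding theorem justifies arguments with elements in categories whose objects have none. Lubkin's theorem~\cite{lubkin} does this for abelian categories, by means of abelian groups. Barr's theorem~\cite{barr1,barr2} does it for regular categories, by means of sets.

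Regular Mal'tsev categories~\cite{CLP} lie between these two classes. They are modelled on the varieties which have a ternary term $p$ with
\begin{equation}\label{maltsev identities}
p(x,y,y)=x=p(y,y,x),
\end{equation}
as in Mal'tsev's theorem~\cite{maltsev}. Jacqmin~\cite{jacqmin} proved an embedding theorem for them. He constructed an essentially algebraic theory $\Gamma_{\Mal}$, with infinitely many sorts and with partial operations, whose models form a regular Mal'tsev category. He then embedded each small regular Mal'tsev category $\CC$ in $\Mod(\Gamma_{\Mal})^{\Sub(1)}$, where $\Sub(1)$ is the set of subobjects of the terminal object of $\CC$. His proof transfers the Mal'tsev property to $\Lex(\CC,\Set)^{\op}$, takes there the approximate Mal'tsev co-operations of Bourn and Janelidze~\cite{BJ}, and interprets $\Gamma_{\Mal}$ by a recursion on sorts and terms involving projective covers and pullbacks. This method has been extended to other exactness properties, see~\cite{jacqmin2,JJ}.

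The purpose of this paper is to show that, for Mal'tsev categories, the operation need not be approximate. Let $\MM$ be the variety of \textit{Mal'tsev algebras}, that is, of (possibly empty) sets with one ternary operation satisfying~(\ref{maltsev identities}). It is a locally finitely presentable regular Mal'tsev category. We embed $\CC$ in $\MM^{\Sub(1)}$ (Theorem~\ref{variety theorem}), a result we have not found in the literature. Jacqmin's theorem, exactly as he states it, follows by regarding a Mal'tsev algebra as a model of $\Gamma_{\Mal}$ in which all sorts are equal (Theorem~\ref{embedding theorem}).

The proof rests on one observation, made in Section~\ref{section regular}: two fibres of a difunctional relation are equal or disjoint. Hence a consistent family of fibres has a size bounded in terms of $\CC$ alone. In Section~\ref{section compact} we use this bound to enlarge any regular functor $\CC\to\Set$ to one in which every such family has a common point. On a functor of this kind, Zorn's lemma extends the partial operation prescribed by~(\ref{maltsev identities}) to a total and natural one. Section~\ref{section embedding} deduces the two embedding theorems, and Section~\ref{section applications} shows how they are used. The only substantial result we assume is Barr's theorem, which concerns arbitrary regular categories and whose main step is also assumed in~\cite{jacqmin}. No result of~\cite{jacqmin} is used.

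The techniques of Section~\ref{section compact} come from model theory. Proposition~\ref{compactification} adapts the classical proof that a sufficiently saturated module is pure-injective, with fibres in place of cosets (see~\cite[Chapter~2]{prest}). Extending a partial homomorphism one element at a time is standard in the theory of equationally compact algebras~\cite{mycielski,weglorz}. Proposition~\ref{operation} has a known finite analogue: a finite relational structure whose primitive positive relations are all difunctional has a Mal'tsev polymorphism (see Dyer and Richerby~\cite{DR}). For non-additive injectivity theorems under a different exactness hypothesis, see Barr~\cite{barr3}. We use the axiom of choice throughout.

\section{Regular Mal'tsev categories}\label{section regular}

A category is \textit{regular} if it has finite limits and every morphism factors as a regular epimorphism followed by a monomorphism, these factorisations being stable under pullback. A functor $F\colon\CC\to\Set$ on a regular category is \textit{regular} if it preserves finite limits and sends regular epimorphisms to surjections. For such an $F$, we identify $F(X\times Y)$ with $FX\times FY$, and we regard $FS$ as a subset of $FX$ for each subobject $S\rightarrowtail X$. Then $F$ preserves intersections, inverse images and direct images of subobjects. We write $f(x)$ for $(Ff)(x)$.

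Pointwise products and filtered colimits of regular functors are regular, because in $\Set$ these constructions commute with finite limits and preserve surjections.

\begin{theorem}[Barr~\cite{barr1,barr2}]\label{barr}
For every small regular category $\CC$, there are a small category $\DD$ and a full and faithful functor $\CC\to\Set^{\DD}$ preserving finite limits and regular epimorphisms.
\end{theorem}

Such a functor reflects isomorphisms. Evaluating at a suitable object of $\DD$ gives the only consequence we need: \textit{for each proper subobject $S\rightarrowtail X$, there is a regular functor $F\colon\CC\to\Set$ with $FS\neq FX$.}

A relation $R$ between two sets is \textit{difunctional} if
\begin{equation}\label{difunctional}
(x,u),\ (y,u),\ (y,v)\in R\quad\Longrightarrow\quad (x,v)\in R.
\end{equation}
A relation $R\rightarrowtail X\times Y$ in a finitely complete category is difunctional if~(\ref{difunctional}) holds for generalised elements. Among the equivalent definitions of a Mal'tsev category, we use the following.

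\begin{definition}\cite{CLP,CPP}
A finitely complete category is a \textit{Mal'tsev category} if all its relations are difunctional.
\end{definition}

From now on, $\CC$ is a small regular Mal'tsev category, and all regular functors go from $\CC$ to $\Set$. Given a regular functor $F$, a relation $R\rightarrowtail X\times Y$ and an element $z\in FY$, we call
\[
R[z]=\{x\in FX\mid (x,z)\in FR\}
\]
a \textit{fibre} of $R$ in $FX$.

\begin{lemma}\label{fibres}
The relation $FR$ is difunctional. Any two fibres of $R$ in $FX$ are equal or disjoint.
\end{lemma}

\begin{proof}
The triples $((x,u),(y,u),(y,v))$ in the hypothesis of~(\ref{difunctional}) form the finite limit $R\times_YR\times_XR$. Difunctionality says that the morphism $(x,v)$ from this limit to $X\times Y$ factors through $R$, and $F$ preserves both the limit and the factorisation. Now if $y\in R[u]\cap R[v]$, then~(\ref{difunctional}) gives $R[u]\subseteq R[v]$. The other inclusion follows by symmetry.
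\end{proof}

\section{Compact regular functors}\label{section compact}

\begin{definition}
A regular functor $F$ is \textit{compact} if the following holds for each object $X$: every non-empty set of fibres in $FX$, any finitely many of which have a common element, has a non-empty intersection. The fibres may belong to different relations $R\rightarrowtail X\times Y$, with different objects $Y$.
\end{definition}

\subsection{Compact extensions}

A regular functor $G$ is a \textit{pure extension} of a regular subfunctor $F$ if $FS=FX\cap GS$ for every subobject $S\rightarrowtail X$. This relation is transitive, and the union of a chain of pure extensions is a pure extension of each of its members.

\begin{proposition}\label{compactification}
Every regular functor $F$ has a compact pure extension.
\end{proposition}

\begin{proof}
Let $\kappa$ be an infinite cardinal at least as large as the number of relations in $\CC$. Let $\Lambda$ be the set of non-empty finite subsets of $\kappa$, directed by inclusion.

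For a regular functor $G$, let $G^*X$ be the set of families $(x_\lambda)_{\lambda\in\Lambda}$ in $GX$, two families being identified when they agree for all large enough $\lambda$. The functor $G^*$ is the filtered colimit over $\nu\in\Lambda$ of the powers $G^{\{\lambda\,\mid\,\lambda\supseteq\nu\}}$, so it is regular. For $S\rightarrowtail X$, the class of $(x_\lambda)$ lies in $G^*S$ exactly when $x_\lambda\in GS$ for all large enough $\lambda$. The constant families therefore make $G^*$ a pure extension of $G$.

Put $F_0=F$ and $F_{i+1}=F_i^*$, and take unions at limit ordinals. We claim that the pure extension $\overline F=F_{\kappa^+}$ is compact.

Consider a non-empty set of fibres in $\overline FX$, any finitely many of which meet. By Lemma~\ref{fibres}, it contains at most one fibre of each relation. We can thus list it, with repetitions if necessary, as $(R_k[z_k])_{k\in\kappa}$. For each $\lambda\in\Lambda$, choose
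\[
x_\lambda\in\bigcap_{k\in\lambda}R_k[z_k].
\]
There are at most $\kappa$ elements $z_k$ and $x_\lambda$, so they all belong to a single $F_i$ with $i<\kappa^+$. By purity, $(x_\lambda,z_k)\in F_iR_k$ whenever $\lambda\supseteq\{k\}$. Hence the class $x\in F_{i+1}X$ of $(x_\lambda)$ satisfies $(x,z_k)\in F_{i+1}R_k$ for every $k$, and $x$ lies in all the given fibres.
\end{proof}

\subsection{Mal'tsev operations}

A \textit{Mal'tsev operation} on a functor $F\colon\CC\to\Set$ is a natural transformation $p\colon F^3\to F$ whose components satisfy~(\ref{maltsev identities}). It amounts to a lifting of $F$ to $\MM$.

\begin{proposition}\label{operation}
Every compact regular functor $F$ has a Mal'tsev operation.
\end{proposition}

\begin{proof}
We construct the graph of $p$. A \textit{quadruple over $X$} is an element $(a,b,c,d)$ of $(FX)^4$, labelled by the object $X$. Call it \textit{sound} if, for every subobject $S\rightarrowtail X$,
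\[
a,b,c\in FS\quad\Longrightarrow\quad d\in FS.
\]
A finite list of quadruples over $X_1,\dots,X_n$ (with $n\geqslant0$) determines a quadruple over $X_1\times\dots\times X_n$, which we call its \textit{product}. A set of quadruples, over varying objects, is \textit{admissible} if every finite list of its elements has a sound product. Since $F$ preserves inverse images, morphisms of $\CC$ carry sound quadruples to sound quadruples. In particular, order and repetitions in a list do not affect the soundness of its product.

\medskip\noindent\textit{Step 1: the prescribed values.}
Let $P_0$ consist of all quadruples of the forms $(x,y,y,x)$ and $(u,u,v,v)$. If we put those of the first form first, the product of a list from $P_0$ has the form
\[
\big((x,u),\ (y,u),\ (y,v),\ (x,v)\big)
\]
over some product $X\times Y$. It is sound by Lemma~\ref{fibres}, so $P_0$ is admissible. The union of a chain of admissible sets is admissible. By Zorn's lemma, there is a maximal admissible set $P\supseteq P_0$.

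\medskip\noindent\textit{Step 2: for all $a,b,c\in FX$, there is $d\in FX$ with $(a,b,c,d)\in P$.}
Let $\A$ be the set of all fibres $R[z]$ in $FX$, where $(u,v,w,z)$ is the product of a list from $P$, over an object $Y$ say, and $R\rightarrowtail X\times Y$ is a relation with
\[
(a,u),\ (b,v),\ (c,w)\in FR.
\]
The empty list shows that $FX\in\A$.

Each such fibre is non-empty. Indeed, let $S\rightarrowtail Y$ be the image of the projection $R\to Y$. Then $u,v,w\in FS$, so $z\in FS$ by soundness, and $FR\to FS$ is surjective.

Moreover, $\A$ is closed under binary intersections. Given $R[z]$ and $R'[z']$ in $\A$, concatenate the two lists and use the relation $R\times_XR'\rightarrowtail X\times(Y\times Y')$. Its fibre at $(z,z')$ is $R[z]\cap R'[z']$.

By compactness, some $d$ belongs to all members of $\A$. This says precisely that
\[
\big((a,u),\ (b,v),\ (c,w),\ (d,z)\big)
\]
is sound for every product $(u,v,w,z)$ of a list from $P$. So $P\cup\{(a,b,c,d)\}$ is admissible, and $(a,b,c,d)\in P$ by maximality.

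\medskip\noindent\textit{Step 3: uniqueness and naturality.}
Let $f\colon X\to Y$ be a morphism, and suppose that $P$ contains $(a,b,c,d)$ over $X$ and $(f(a),f(b),f(c),e)$ over $Y$. Their product is sound. Testing it on the graph of $f$, a subobject of $X\times Y$, gives $e=f(d)$. For $f=1_X$, this shows that the element $d$ of Step~2 is unique, and we call it $p_X(a,b,c)$. For arbitrary $f$, it shows that $p$ is natural. The identities~(\ref{maltsev identities}) hold because $P_0\subseteq P$.
\end{proof}

\section{The embedding theorem}\label{section embedding}

\subsection{The embedding in a power of $\MM$}

\begin{theorem}\label{variety theorem}
Every small regular Mal'tsev category $\CC$ has a faithful embedding $\psi\colon\CC\hookrightarrow\MM^{\Sub(1)}$ which preserves and reflects finite limits, isomorphisms and regular epimorphisms.
\end{theorem}

\begin{proof}
For each proper subobject $m\colon S\rightarrowtail X$, Theorem~\ref{barr} gives a regular functor $F_m$ with $F_mS\neq F_mX$. This inequality persists in pure extensions. By Propositions~\ref{compactification} and~\ref{operation}, we may therefore assume that $F_m$ has a Mal'tsev operation.

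The \textit{support} of an object $X$ is the image of $X\to1$. For $I\in\Sub(1)$, let $F_I$ be the product of the functors $F_m$ over all proper subobjects $m$ whose codomain has support~$I$. It is a regular functor with a Mal'tsev operation. In $\MM$, limits are computed as in $\Set$ and the regular epimorphisms are the surjections. So $\psi=(F_I)_{I\in\Sub(1)}$ is a functor $\CC\to\MM^{\Sub(1)}$ preserving finite limits and regular epimorphisms.

Let $X$ have support $I$. Every factor $F_m$ of $F_I$ is non-empty at the codomain of $m$, hence at $I$, hence at $X$, since $F_mX\to F_mI$ is surjective. If now $S\rightarrowtail X$ is proper, then $F_IX$ is a product of non-empty sets, and $S$ gives a proper subset of at least one of them. Thus $F_IS\neq F_IX$. In other words, a monomorphism inverted by $\psi$ is invertible.

The remaining properties follow formally. Applying this fact to the image of a morphism $f\colon X\to Y$ shows that $\psi$ reflects regular epimorphisms. Applying it to the diagonal $X\to X\times_YX$ shows that $\psi$ reflects monomorphisms. Hence $\psi$ reflects isomorphisms, and so finite limits, since it preserves them. Applying it to equalisers shows that $\psi$ is faithful. Finally, as $F_IX\neq\varnothing$ when $I$ is the support of $X$, replacing each $F_IX$ by its copy $\{X\}\times F_IX$ makes $\psi$ injective on objects.
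\end{proof}

\subsection{The embedding in a power of $\Mod(\Gamma_{\Mal})$}

We recall the definition of $\Gamma_{\Mal}$ from~\cite[Section~3.3]{jacqmin}. Start with one sort and no operations. To \textit{attach a block} to a sort $s$ is to add two new sorts $s',s''$, total operations $\alpha\colon s\to s'$ and $\eta,\varepsilon\colon s'\to s''$, a partial operation $\pi\colon s'\to s$ defined exactly where $\eta(x)=\varepsilon(x)$, and the equations
\[
\eta(\alpha(x))=\varepsilon(\alpha(x)),\qquad \pi(\alpha(x))=x,\qquad \alpha(\pi(x))=x.
\]
The theory $\Gamma_{\Mal}$ is the union of the theories obtained by performing the following two stages alternately, countably many times.
\begin{enumerate}
\item For each existing sort $s$ not yet treated, attach a block to $s$, together with a total operation $\rho^s\colon s^3\to s'$ and the equations $\rho^s(x,y,y)=\alpha(x)$ and $\rho^s(x,x,y)=\alpha(y)$.
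\item For each existing finitary term $\theta\colon s_1\times\dots\times s_n\to s$ not yet treated, attach a block to $s$, together with a total operation $\mu_\theta\colon s_1\times\dots\times s_n\to s'$ and the equation $\alpha(\theta(x_1,\dots,x_n))=\mu_\theta(x_1,\dots,x_n)$.
\end{enumerate}
A model has to satisfy each equation wherever both sides are defined. A homomorphism is a family of maps, one for each sort, preserving each operation wherever it is defined in the domain. Limits in $\Mod(\Gamma_{\Mal})$ are computed in each sort as in $\Set$. The image $\Img f$ of a homomorphism $f$ is the smallest submodel containing the values of $f$. We write $S_{\Mal}$ for the set of sorts.

\begin{theorem}[{\cite[Theorem~4.4]{jacqmin}}]\label{embedding theorem}
Every small regular Mal'tsev category $\CC$ has a faithful embedding $\phi\colon\CC\hookrightarrow\Mod(\Gamma_{\Mal})^{\Sub(1)}$ which preserves and reflects finite limits, isomorphisms and regular epimorphisms, and which satisfies
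\[
(\Img\phi(f)_I)_s=\{(\phi(f)_I)_s(x)\mid x\in(\phi(C)_I)_s\}
\]
for all $f\colon C\to C'$ in $\CC$, $I\in\Sub(1)$ and $s\in S_{\Mal}$.
\end{theorem}

\begin{proof}
For a Mal'tsev algebra $(A,p)$, define a model $JA$ as follows. Every sort is $A$, every $\alpha$, $\eta$, $\varepsilon$ and $\pi$ is the identity, and every $\rho^s$ is $p$. Each $\mu_\theta$ is the interpretation of $\theta$, which involves only operations from earlier stages. All the equations hold, and all operations of $JA$ are total term operations of $A$. So a homomorphism $f\colon A\to B$ gives a homomorphism $Jf$, equal to $f$ in each sort. The functor $J\colon\MM\to\Mod(\Gamma_{\Mal})$ is faithful and injective on objects, and it preserves and reflects finite limits and isomorphisms.

The submodel $J(f(A))$ of $JB$ consists exactly of the values of $Jf$, so it is $\Img Jf$. If $Jf$ is a regular epimorphism, it factors through no proper submodel, and therefore $f$ is surjective. Conversely, let $f$ be surjective, and let $g\colon JA\to N$ coequalise the kernel pair of $Jf$. There is a unique family of maps $h$ with $g=hf$ in each sort. For each operation $\sigma$ and each tuple $\bar b=f(\bar a)$, the element $\sigma(h\bar b)=\sigma(g\bar a)$ is defined and equals $g(\sigma(\bar a))=h(\sigma(\bar b))$. So $h$ is a homomorphism, and $Jf$ is the coequaliser of its kernel pair.

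It now suffices to take $\phi=J^{\Sub(1)}\circ\psi$, with $\psi$ as in Theorem~\ref{variety theorem}.
\end{proof}

\begin{remark}
We did not need the fact that the locally finitely presentable category $\Mod(\Gamma_{\Mal})$ is itself regular and Mal'tsev. For completeness, here is the argument of~\cite{jacqmin}, specialised to this theory. A relation containing $(x,u)$, $(y,u)$ and $(y,v)$ in sort $s$ contains their image $\alpha(x,v)$ under $\rho^s$, and hence $\pi(\alpha(x,v))=(x,v)$. For regularity, it is enough that strong epimorphisms, which are the homomorphisms whose values generate the codomain, be stable under pullback. Let $f\colon A\to C$ be one, let $g\colon B\to C$ be any homomorphism, and let $b\in B_s$. Write $g(b)=\theta(f\bar a)$. In the block of $\theta$ we have $g(\alpha(b))=f(\mu_\theta(\bar a))$. So $\alpha(b)$ is a value of the projection $A\times_CB\to B$, and $b=\pi(\alpha(b))$ lies in its image.
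\end{remark}

\section{Applications}\label{section applications}

Consider an implication about a finite diagram whose hypotheses and conclusions say that certain parts of it commute, that certain finite cones are limits, or that certain arrows are monomorphisms, regular epimorphisms or isomorphisms. The functor $\psi$ preserves and reflects each of these conditions, and in $\MM^{\Sub(1)}$ they are checked componentwise. So if the implication holds for Mal'tsev algebras, it holds in every small regular Mal'tsev category.

As an illustration, we take the result of Bourn which serves as the example in~\cite{jacqmin}. The computation is the one given there, now with an ordinary Mal'tsev operation.

\begin{lemma}[{\cite[Proposition~4.1]{bourn}}]
In $\CC$, let $X\xrightarrow{f}Y\xleftarrow{g}Z$ and $U\xrightarrow{h}V\xleftarrow{k}W$ be cospans, and let $g'$ and $k'$ be sections of $g$ and $k$. Let $a\colon X\to U$, $b\colon Z\to W$ and $c\colon Y\to V$ satisfy $ha=cf$, $kb=cg$ and $bg'=k'c$. If $a$ and $b$ are regular epimorphisms, so is the induced morphism $X\times_YZ\to U\times_VW$.
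\end{lemma}

\begin{proof}
We may work in $\MM$. Given $(u,w)$ with $h(u)=k(w)$, choose $x$ and $z$ with $a(x)=u$ and $b(z)=w$, and put $z'=p(g'f(x),g'g(z),z)$. Then
\[
g(z')=p(f(x),g(z),g(z))=f(x)\qquad\text{and}\qquad b(z')=p(k'h(u),k'k(w),w)=w.
\]
So $(x,z')$ belongs to $X\times_YZ$ and is sent to $(u,w)$.
\end{proof}

\end{document}
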